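\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The remainder in the mean square of sums of cusp form coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(x)$ be the sum of the Fourier coefficients of index at most $x$ of a holomorphic newform of weight $k$, and write
$$\int_0^X|A(x)|^2\d x=C_fX^{k+1/2}+B(X).$$
The classical estimates place the order of $B(X)$ between $X^{k-1/4-\varepsilon}$ and $X^k\log^2X$, and Hilbert's inequality lowers the second bound to $X^k\log X$. We prove that the order of $B(X)$ in mean square is exactly $X^k$, while $B(X)/X^k$ is unbounded above and below. Pointwise, we save a power of $\log X$ over Hilbert's inequality for every newform. In level one we obtain
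$$B(X)\ll X^k(\log X)^{\kappa}\log\log X\qquad\text{and}\qquad B(X)=\Omega_\pm\big(X^k(\log\log\log X)^{\kappa}\big),$$
with the same exponent $\kappa=\frac{16}{3\pi}-1=0.6976\ldots$ in both. All the results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $f(z)=\sum_{n\ge1}a(n)e^{2\pi inz}$ be a normalized holomorphic cuspidal newform of weight $k\ge1$, level $q$ and nebentypus $\chi$. We write
$$a(n)=\lambda(n)\,n^{(k-1)/2}\qquad\text{and}\qquad A(x)=\sum_{n\le x}a(n).$$
The function $A(x)$ is the cuspidal counterpart of the error terms in the circle and divisor problems, and it is conjectured that $A(x)\ll x^{k/2-1/4+\varepsilon}$. The main evidence is a mean square formula that goes back to Walfisz \cite{W} in 1933:
\begin{equation}\label{ms}
\int_0^X|A(x)|^2\d x=C_fX^{k+1/2}+B(X),\qquad C_f=\frac{\sqrt q}{(4k+2)\pi^2}\sum_{n=1}^\infty\frac{|\lambda(n)|^2}{n^{3/2}},
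\end{equation}
where $B(X)$ is of lower order. The estimates usually quoted for the remainder (see, for instance, \cite{HKLW}) are
\begin{equation}\label{old}
B(X)\ll X^k\log^2X\qquad\text{and}\qquad B(X)=\Omega\bigg(X^{k-1/4}\,\frac{(\log\log\log X)^3}{\log X}\bigg);
\end{equation}
see Chandrasekharan and Narasimhan \cite{CN2} and, for the second one in level one, Ivi\'c \cite{Iv}. Hulse, Kuan, Lowry-Duda and Walker \cite{HKLW} obtained a smaller remainder for a smoothly weighted version of the mean square.

More work has been done on the circle and divisor problems. In 1988, Preissmann \cite{P} treated their mean squares with the Hilbert inequality of Montgomery and Vaughan \cite{MV}. For cusp forms this argument gives $B(X)\ll X^k\log X$. Nowak \cite{No} and Lau and Tsang \cite{LT} went further in the classical problems by treating close pairs of frequencies separately. For the circle problem, which has the same normalization as weight one, the bound in \cite{LT} is $O(X\log X\log\log X)$. Tsang \cite{Ts} estimated the moments of the remainder in the divisor problem.

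\subsection{The order of $B(X)$}
We show that the size of $B(X)$ is governed by the absolute values of the Hecke eigenvalues. Define
\begin{equation}\label{defL}
E(x)=\exp\bigg(\sum_{p\le x}\frac{|\lambda(p)|-1}{p}\bigg)\qquad\text{and}\qquad \LL(X)=\int_1^XE(x)^2\,\frac{\mathrm{d}x}{x}.
\end{equation}
We shall see that for every newform there is an $\eta>0$ such that $\log\log X\ll\LL(X)\ll(\log X)^{1-\eta}$.

\begin{theorem}\label{thm1}
Let $f$ be a holomorphic cuspidal newform of weight $k\ge1$. Then, as $X\to\infty$,
$$B(X)\ll X^k\,\LL(X)\log\log X.$$
\end{theorem}

Our second result determines the order of $B(X)$ in mean square, and shows that the same bound fails pointwise.

\begin{theorem}\label{thm2}
Let $f$ be a holomorphic cuspidal newform of weight $k\ge1$. For all sufficiently large $X$ the following statements hold.
\begin{enumerate}
\item[(I)] We have
$$\frac1X\int_X^{4X}B(x)^2\d x\asymp X^{2k}.$$
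\item[(II)] There are points $X_+,X_-\in[X,4X]$ such that
$$\pm B(X_\pm)\ge c\,X^k\,\LL(\log\log X),$$
where $c>0$ depends only on $f$.
\end{enumerate}
\end{theorem}

If $|\lambda(p)|$ has mean value $\mu$ over the primes, then $\LL(X)=(\log X)^{2\mu-1+o(1)}$. Table \ref{tab} lists this exponent in several cases. The values are computed in Section \ref{sec:L}, where we also deduce the following explicit statement.

\begin{corollary}\label{cor}
Let $f$ have even weight $k$, trivial nebentypus and no complex multiplication. Put $\kappa=\frac{16}{3\pi}-1$. Then
$$B(X)\ll X^k(\log X)^\kappa\log\log X\qquad\text{and}\qquad B(X)=\Omega_\pm\big(X^k(\log\log\log X)^\kappa\big).$$
For the newform $e^{2\pi iz}\prod_{n\ge1}(1-e^{24\pi inz})^2$ of weight $1$ and level $144$,
$$B(X)\ll X(\log\log X)^2\qquad\text{and}\qquad B(X)=\Omega_\pm\big(X\log\log\log\log X\big).$$
\end{corollary}

The first part applies, with $k=12$, to Ramanujan's function $\tau(n)$. We do not determine the exact maximal order of $B(X)/X^k$. It lies between the bounds of Theorem \ref{thm1} and Theorem \ref{thm2} (II), and closing this gap remains open.

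\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Type of newform & $\mu$ & $2\mu-1$\\ \hline\hline
$k\ge2$, without complex multiplication & $8/(3\pi)$ & $0.6976\ldots$\\ \hline
$k\ge2$, with complex multiplication & $2/\pi$ & $0.2732\ldots$\\ \hline
$k=1$, projective image $A_4$ & $5/6$ & $0.6666\ldots$\\ \hline
$k=1$, projective image $S_4$ & $(5+3\sqrt2)/12$ & $0.5404\ldots$\\ \hline
$k=1$, projective image $A_5$ & $(11+6\sqrt5)/30$ & $0.6277\ldots$\\ \hline
$k=1$, projective image $C_2\times C_2$ & $1/2$ & $0$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The exponent of $\log X$ in $\LL(X)$.}\label{tab}
\end{table}

\subsection{Outline of the proof}
In Section \ref{sec:rep} we pass to the variable $y=\sqrt x$ and approximate the normalized sum $A$ by a trigonometric polynomial $U$. We split $U=U^\flat+U^\sharp$ at the scale of the gaps between the jumps of $A$, and bound the mean square of $U^\sharp$ directly from those jumps. Only $|U|^2-|U^\sharp|^2=2\re\big(U\overline{U^\flat}\big)-|U^\flat|^2$ then has to be expanded. Goldston \cite{G}, and Chirre and Quesada-Herrera \cite{CQ}, complete the square in this way for the argument of the Riemann zeta-function and its antiderivatives. The outcome is a formula for $B$ in terms of a sum $Q$ over pairs of frequencies.

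In Section \ref{sec:upper} we bound $Q$. As in \cite{No,LT}, close pairs of frequencies are separated from the others. We estimate them by a sieve bound for $\sum|\lambda(n)\lambda(n+h)|$. The observation that such sums are small, with no cancellation of signs, is due to Holowinsky \cite{Ho}.

In Section \ref{sec:lower} we obtain the lower bounds by integrating against a Riesz product. The use of the linear independence of square roots in lattice point problems goes back to Ingham \cite{In}. Here the phases are chosen so that every pair of frequencies contributes with the same sign. Finally, in Section \ref{sec:L} we evaluate $\LL(X)$.

\subsection{Notation}
Implied constants may depend on $f$. The letter $p$ denotes a prime, $d(n)$ is the divisor function and $\varphi(n)$ is Euler's function. The letter $N$ always denotes one of $1,2,4,8,\ldots$, and $I_N=[N,2N)$. Throughout, $Y$ is a large parameter and
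$$\|g\|=\bigg(\frac1Y\int_0^Y|g(y)|^2\d y\bigg)^{1/2}.$$

\section{The representation for $B(X)$}\label{sec:rep}

\subsection{Auxiliary estimates}
By Deligne \cite{D} and Deligne and Serre \cite{DS}, the multiplicative function $\lambda$ satisfies $|\lambda(n)|\le d(n)$. Rankin--Selberg theory (see \cite[Chapter 5]{IK}) gives
\begin{equation}\label{RS}
\sum_{n\le x}|\lambda(n)|^2\ll x,\qquad \sum_{p\le x}|\lambda(p)|^2\sim\frac{x}{\log x},\qquad \sum_{p\le x}\frac{|\lambda(p)|^2}{p}=\log\log x+O(1).
\end{equation}
Since $|\lambda(p)|^2\le2|\lambda(p)|\le1+|\lambda(p)|^2$, it follows that
\begin{equation}\label{Eprop}
E(x)\ll1\qquad\text{and}\qquad 1\ll E(x)^2\log x\ll E(x')^2\log x'\quad(2\le x\le x').
\end{equation}
In particular, $\LL(X)\gg\log\log X$. For fixed $r>0$, Mertens' theorem gives $E(x^r)\asymp E(x)$. Hence, for $X\ge2$,
\begin{equation}\label{Lprop}
\LL(X^r)\asymp\LL(X)\asymp\sum_{N\le X}E(N)^2.
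\end{equation}
In Section \ref{sec:L}, which does not depend on the other sections, we check that
\begin{equation}\label{Edecay}
E(x)^2\ll(\log x)^{-\eta}\qquad(x\ge2)
\end{equation}
for some $\eta\in(0,1)$.

We use two sieve bounds, valid for non-negative multiplicative functions bounded by $d(n)$. Shiu's theorem \cite{Sh} gives $\sum_{n\le x}|\lambda(n)|\ll xE(x)$, and so by partial summation
\begin{equation}\label{shiu}
\sum_{n\le x}\frac{|\lambda(n)|}{n^{3/4}}\ll x^{1/4}E(x).
\end{equation}
Henriot's uniform version \cite{He} of the theorem of Nair and Tenenbaum \cite{NT}, applied to the polynomials $n$ and $n+h$, gives an absolute constant $C$ such that
\begin{equation}\label{henriot}
\sum_{n\le x}|\lambda(n)\lambda(n+h)|\ll\bigg(\frac{h}{\varphi(h)}\bigg)^{C}xE(x)^2\qquad(1\le h\le x).
\end{equation}

Finally, we recall the mean value theorem of Montgomery and Vaughan \cite{MV}. If $\xi_r$ are finitely many distinct real numbers and $\delta_r=\min_{s\ne r}|\xi_r-\xi_s|$, then
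\begin{equation}\label{MV}
\int_0^T\Big|\sum_rz_re^{i\xi_ry}\Big|^2\d y\ll\sum_r|z_r|^2\big(T+\delta_r^{-1}\big).
\end{equation}

\subsection{Representation lemmas}
The functional equation of the $L$-function of $f$ implies (see \cite[Theorem I]{CN1}) that there is a constant $\epsilon_f$ of modulus one such that
\begin{equation}\label{voronoi}
\int_0^xA(t)\d t=\epsilon_f\,\frac{\sqrt q}{2\pi}\sum_{n=1}^\infty\overline{a(n)}\Big(\frac xn\Big)^{(k+1)/2}J_{k+1}\bigg(4\pi\sqrt{\frac{nx}{q}}\bigg).
\end{equation}
The series converges absolutely and locally uniformly for $x>0$. For $n\ge1$ define
$$\omega_{\pm n}=\pm4\pi\sqrt{\frac nq},\qquad b_n=\frac{q^{1/4}}{\pi\sqrt2}\,\frac{\overline{\lambda(n)}}{n^{3/4}},\qquad c_{\pm n}=\frac{b_n}{2}\,e^{\mp(2k+1)\pi i/4},\qquad \sigma^2=\sum_{m\ne0}|c_m|^2.$$
Note that $C_f=2\sigma^2/(2k+1)$. We normalize $A$ and $B$ by
$$u(y)=\overline{\epsilon_f}\,y^{1/2-k}A(y^2)\qquad\text{and}\qquad\beta(y)=\frac{B(y^2)}{2y^{2k}}.$$
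Then \eqref{ms} becomes
\begin{equation}\label{beta}
y^{2k}\beta(y)=\int_0^yt^{2k}\big(|u(t)|^2-\sigma^2\big)\d t.
\end{equation}

Fix an even smooth function $\psi\ge0$, supported on $[-1,1]$, with integral $1$. Write $\psi_\delta(s)=\delta^{-1}\psi(s/\delta)$ and $\Psi(\xi)=\int\psi(s)e^{-i\xi s}\d s$. The function $\Psi$ is real, and
$$|\Psi(\xi)|\le1,\qquad1-\Psi(\xi)\ll\xi^2,\qquad\Psi(\xi)\ll(1+|\xi|)^{-4}.$$
Put $\delta=Y^{-10}$ and $M=Y^{30}$, and define
$$\alpha_n=\Psi(\delta\omega_n)\,c_n,\qquad U(y)=\sum_{0<|n|\le M}\alpha_ne^{i\omega_ny}.$$

\begin{lemma}\label{lem:U}
For $2\le y\le2Y$ we have $u(y)=U(y)+O(1/y)+e(y)$, where $\int_2^{2Y}|e(y)|^2\d y\ll Y^{-5}$.
\end{lemma}

\begin{proof}
Differentiate \eqref{voronoi} term by term, in the sense of distributions on $(0,\infty)$, and set $x=y^2$. This gives
$$u(y)=\sum_{n=1}^\infty\frac{\overline{\lambda(n)}}{\sqrt n}\,\sqrt y\,J_k(\omega_ny).$$
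For $y\ge1$, the asymptotic formula for $J_k$ shows that the $n$-th term is
$$c_ne^{i\omega_ny}+c_{-n}e^{i\omega_{-n}y}+O\big(|\lambda(n)|\,n^{-5/4}y^{-1}\big).$$
The error terms are summable. Convolving with $\psi_\delta$, we obtain for $y\ge2$ that
$$(u*\psi_\delta)(y)=\sum_{n\ne0}\alpha_ne^{i\omega_ny}+O(1/y).$$
The terms with $|n|>M$ contribute $\ll\delta^{-4}\sum_{n>M}d(n)n^{-11/4}\ll Y^{-5}$.

Now take $e=u-u*\psi_\delta$. We have $u(y)\ll y^{3/2}$, and $u'(y)=(\frac12-k)u(y)/y$ away from the points $\sqrt n$. Thus $e(y)\ll Y^{3/2}$ within distance $\delta$ of these $O(Y^2)$ points, and $e(y)\ll\delta Y^{1/2}$ elsewhere. Therefore $\int_2^{2Y}|e|^2\ll\delta Y^5=Y^{-5}$.
\end{proof}

Let $v_n=1-\Psi(\omega_n/Y)$. Then $0\le v_n\le2$ and
\begin{equation}\label{weights}
v_n\ll\frac{|n|}{Y^2},\qquad 1-v_mv_n\ll\bigg(1+\frac{\min(|m|,|n|)}{Y^2}\bigg)^{-1}.
\end{equation}
Define
\begin{equation}\label{defQ}
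Q(y)=\sum_{\substack{0<|m|,|n|\le M\\ m\ne n}}(1-v_mv_n)\,\alpha_m\overline{\alpha_n}\,\frac{e^{i(\omega_m-\omega_n)y}}{i(\omega_m-\omega_n)}.
\end{equation}

\begin{lemma}\label{lem:Q}
For $Y/2\le y\le Y$ we have
$$\beta(y)=Q(y)-\frac{2k}{y^{2k}}\int_0^yt^{2k-1}Q(t)\d t+O(1).$$
\end{lemma}

\begin{proof}
Let
$$U^\sharp(t)=U(t)-(U*\psi_{1/Y})(t)=\sum_{0<|n|\le M}v_n\alpha_ne^{i\omega_nt}.$$
By \eqref{MV} and \eqref{RS}, for every $T>0$,
\begin{equation}\label{crude}
\int_0^T\big(|U(t)|^2+|U^\sharp(t)|^2\big)\d t\ll\sum_{n\le M}\frac{|\lambda(n)|^2}{n^{3/2}}\big(T+\sqrt n\big)\ll T+\log Y.
\end{equation}
We transform the right-hand side of \eqref{beta} in three steps.

\smallskip
\noindent1. {\it Replacing $u$ by $U$}: Lemma \ref{lem:U} and \eqref{crude} give
$$\int_0^Yt^{2k}|u-U|^2\d t\ll Y^{2k-1}\qquad\text{and}\qquad\int_0^Yt^{2k}|U|^2\d t\ll Y^{2k+1}.$$
By the Cauchy--Schwarz inequality, replacing $|u|^2$ by $|U|^2$ in \eqref{beta} costs $O(Y^{2k})$.

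\smallskip
\noindent2. {\it The high frequencies}: For $3\le t\le Y$ and $|s|\le1/Y$, the definition of $u$ gives
$$u(t+s)-u(t)\ll t^{-1/2}\sum_{|n-t^2|\le3}|\lambda(n)|+\frac{t^{1/2}}{Y}.$$
The same bound holds for $u-u*\psi_{1/Y}$ at $t$. Hence
$$\int_3^Yt^{2k}\,|u-u*\psi_{1/Y}|^2\d t\ll Y^{2k-2}\sum_{n\le Y^2+3}|\lambda(n)|^2+Y^{2k}\ll Y^{2k}.$$
Using Lemma \ref{lem:U} on $[3,Y]$ and \eqref{crude} on $[0,3]$, we get $\int_0^Yt^{2k}|U^\sharp|^2\d t\ll Y^{2k}$.

\smallskip
\noindent3. {\it The remaining part}: By \eqref{defQ} we have $|U|^2-|U^\sharp|^2=\sigma_Y^2+Q'$, where
$$\sigma_Y^2=\sum_{0<|n|\le M}(1-v_n^2)|\alpha_n|^2=\sigma^2+O\bigg(\sum_{n\ge1}\frac{|\lambda(n)|^2}{n^{3/2}}\min\Big(1,\frac n{Y^2}\Big)\bigg)=\sigma^2+O\Big(\frac1Y\Big).$$

\smallskip
Together, these steps give $y^{2k}\beta(y)=\int_0^yt^{2k}Q'(t)\d t+O(Y^{2k})$. The lemma follows on integrating by parts.
\end{proof}

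\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
We use Propositions \ref{prop:upper} and \ref{prop:lower}, which are proved in the next two sections. By Lemma \ref{lem:Q} and Proposition \ref{prop:upper},
\begin{equation}\label{betabounds}
\max_{Y/2\le y\le Y}|\beta(y)|\ll\LL(Y)\log\log Y\qquad\text{and}\qquad\int_{Y/2}^Y\beta(y)^2\d y\ll Y.
\end{equation}
Taking $Y=2\sqrt X$ and recalling \eqref{Lprop}, we obtain Theorem \ref{thm1} and the upper bound in Theorem \ref{thm2} (I).

For the lower bounds, fix a smooth function $\rho\ge0$, supported on $[\frac12,1]$, with integral $1$, and write
\begin{equation}\label{avg}
\langle g\rangle=\frac1Y\int\rho\Big(\frac yY\Big)g(y)\d y.
\end{equation}
Proposition \ref{prop:lower} with the fixed value $K=K_0$ gives $\langle|\beta|\rangle\gg1$. This proves the lower bound in (I).

Now apply the same proposition with $K=\lfloor\frac13\log\log Y\rfloor$. Since $\langle\beta\rangle\ll1$ by \eqref{betabounds}, for each sign there is a function $W\ge0$ with
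$$\langle W\rangle\le2\qquad\text{and}\qquad\pm\langle\beta W\rangle\ge c_0\LL(K)-O(1).$$
As $\LL(K)\to\infty$, there is a point $y\in[Y/2,Y]$ with $\pm\beta(y)\ge\frac13c_0\LL(K)$. By \eqref{Lprop} we have $\LL(K)\asymp\LL(\log\log X)$, and (II) follows. \qed

\section{Upper bounds for $Q(y)$: The sum over pairs of frequencies}\label{sec:upper}

Hilbert's inequality bounds the sum in the next lemma by $O(N^{3/2})$. We gain the factor $E(N)^2\log\log 8N$.

\begin{lemma}\label{lem:hilbert}
Let $z_n$, for $N/2\le n<2N$, be complex numbers with $|z_n|\le|\lambda(n)|$. Then
$$\sum_{m\ne n}\frac{z_m\overline{z_n}}{\sqrt m-\sqrt n}\ll N^{3/2}E(N)^2\log\log8N.$$
\end{lemma}

\begin{proof}
Let $H=\log8N$, $\Delta=H/\sqrt N$ and $\xi_{mn}=\sqrt m-\sqrt n$. For $\xi\ne0$ we split
\begin{equation}\label{split}
\frac1\xi=\frac{\xi}{\xi^2+\Delta^2}+\frac{\Delta^2}{\xi(\xi^2+\Delta^2)}.
\end{equation}
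For every real $\xi$ we have
$$\frac{\xi}{\xi^2+\Delta^2}=\frac1{2i}\int_\R\operatorname{sgn}(y)\,e^{-\Delta|y|}e^{i\xi y}\d y,\qquad\frac{\Delta}{\xi^2+\Delta^2}=\frac12\int_\R e^{-\Delta|y|}e^{i\xi y}\d y.$$
The first kernel in \eqref{split} vanishes at $\xi=0$, so we may include the diagonal in its contribution. This contribution is therefore at most
$$\frac12\int_\R e^{-\Delta|y|}\Big|\sum_nz_ne^{i\sqrt n\,y}\Big|^2\d y\le\sum_{m,n}|z_mz_n|\,\frac{\Delta}{\xi_{mn}^2+\Delta^2}$$
in absolute value. We estimate the second kernel in \eqref{split} term by term. If $|m-n|=h\ge1$, then $|\xi_{mn}|\asymp h/\sqrt N$, and
$$\frac{\Delta}{\xi_{mn}^2+\Delta^2}+\frac{\Delta^2}{|\xi_{mn}|(\xi_{mn}^2+\Delta^2)}\ll\frac{H\sqrt N}{h(h+H)}.$$
By \eqref{RS} and \eqref{henriot}, the whole sum is
$$\ll\frac{N^{3/2}}{H}+N^{3/2}E(N)^2\sum_{h\ge1}\bigg(\frac h{\varphi(h)}\bigg)^C\frac{H}{h(h+H)}.$$
The function $(h/\varphi(h))^C$ has bounded mean, so the last sum is $O(\log2H)$. Finally, $1/H\ll E(N)^2$ by \eqref{Eprop}.
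\end{proof}

\begin{proposition}\label{prop:upper}
We have $\sup_{y\in\R}|Q(y)|\ll\LL(Y)\log\log Y$ and $\|Q\|\ll1$.
\end{proposition}

\begin{proof}
Write $Q=\sum_{N\le M}Q_N$, where $Q_N$ collects the terms of \eqref{defQ} with $\max(|m|,|n|)\in I_N$. We call such a pair {\it near} if $m$ and $n$ have the same sign and $\min(|m|,|n|)\ge N/2$. The other pairs are {\it far}, and they satisfy $|\omega_m-\omega_n|\gg\sqrt N$. We prove three estimates for $Q_N$.

\smallskip
\noindent1. {\it All blocks}: By \eqref{shiu}, the far pairs contribute $\ll N^{-1/2}\big(N^{1/4}E(N)\big)^2=E(N)^2$. For each sign, the sum over the near pairs equals the sum over $|m|,|n|\in[N/2,2N)$ minus the sum over $|m|,|n|\in[N/2,N)$. We apply Lemma \ref{lem:hilbert} to both, taking for $z_{|n|}$ a constant multiple of $N^{3/4}\alpha_ne^{i\omega_ny}$ or of $N^{3/4}v_n\alpha_ne^{i\omega_ny}$ (and $0$ if $|n|>M$). Uniformly in $y$, this gives
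\begin{equation}\label{Q1}
Q_N(y)\ll E(N)^2\log\log8N.
\end{equation}
Summing over $N\le M$ and using \eqref{Lprop}, we obtain the first assertion.

\smallskip
\noindent2. {\it The blocks with $N\le Y^2$}: By symmetry we may suppose that $|m|\le|n|$, so that $|n|\in I_N$. For the far pairs with $m$ fixed, the frequencies $\omega_m-\omega_n$ are separated by $\gg N^{-1/2}\ge1/Y$. By \eqref{MV} and the triangle inequality in $m$, their contribution to $\|Q_N\|$ is
$$\ll\sum_{0<|m|<2N}\frac{|c_m|}{\sqrt N}\bigg(\sum_{|n|\in I_N}|c_n|^2\bigg)^{1/2}\ll N^{-1/2}.$$
For the near pairs it suffices to treat positive indices, and we write $m=n-h$. With $h$ fixed, the frequencies $\omega_{n-h}-\omega_n$ are separated by $\gg hN^{-3/2}$, and the coefficients are $O\big(d(n)d(n-h)/(Nh)\big)$. We have $\sum_{n<2N}d(n)^4\ll N(\log8N)^{15}$. Hence, by \eqref{MV} and the triangle inequality in $h$, these pairs contribute
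$$\ll\sum_{h<2N}\bigg(1+\frac{N^{3/2}}{hY}\bigg)^{1/2}\frac{(\log8N)^8}{h\sqrt N}.$$
Therefore
\begin{equation}\label{Q2}
\|Q_N\|\ll\Big(N^{-1/2}+(N/Y^2)^{1/4}\Big)(\log8N)^9.
\end{equation}

\smallskip
\noindent3. {\it The blocks with $N>Y^2$}: We take absolute values and use \eqref{weights} and \eqref{RS}. The near pairs contribute $O\big((Y^2/N)\log N\big)$. The far pairs contribute
$$\ll N^{-1/4}\sum_{m\ge1}\frac{|\lambda(m)|}{m^{3/4}}\Big(1+\frac m{Y^2}\Big)^{-1}\ll N^{-1/4}Y^{1/2}.$$
Thus, uniformly in $y$,
\begin{equation}\label{Q3}
Q_N(y)\ll(Y^2/N)^{1/4}\log N.
\end{equation}

\smallskip
By \eqref{Q2} and \eqref{Q3}, the blocks with $N\le Y^2(\log Y)^{-40}$ or $N\ge Y^2(\log Y)^{40}$ contribute $O(1)$ to $\|Q\|$. There remain $O(\log\log Y)$ blocks. By \eqref{Q1} and \eqref{Edecay}, they contribute $\ll E(Y)^2(\log\log Y)^2\ll1$.
\end{proof}

\section{Lower bounds for $\beta(y)$: The Riesz product}\label{sec:lower}

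\subsection{A positive sum over pairs}
For an integer $a$ coprime to $q$, let $\NN_a(K)$ be the set of squarefree $n\le K$ with $n\equiv a\pmod q$.

\begin{lemma}\label{lem:positive}
Let $K$ be sufficiently large and $H=\log K$. There is an $a$ coprime to $q$ such that
\begin{equation}\label{positive}
\sum_{\substack{m,n\in\NN_a(K)\\ m\ne n}}|b_mb_n|\,\frac{n-m}{\omega_n-\omega_m}\,\frac{H}{(n-m)^2+H^2}\gg\LL(K).
\end{equation}
\end{lemma}

\begin{proof}
Let $g(n)=|\lambda(n)|$ if $n$ is squarefree and coprime to $q$, and $g(n)=0$ otherwise. We first show that, for large $N$,
\begin{equation}\label{glower}
\sum_{n\in I_N}g(n)\gg NE(N).
\end{equation}
Consider only the integers $n=mp$ with $m\le N^{1/3}$. Since $|\lambda(p)|\ge\frac12|\lambda(p)|^2$, the second estimate in \eqref{RS} gives
$$\sum_{n\in I_N}g(n)\gg\frac N{\log N}\sum_{m\le N^{1/3}}\frac{g(m)}m.$$
Give the weight $g(m)/m$ to each integer $m$ whose prime factors are at most $N^{1/30}$. The total weight is $\prod_{p\le N^{1/30}}(1+g(p)/p)\asymp E(N)\log N$. The weighted mean of $\log m$ is at most
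$$2\sum_{p\le N^{1/30}}\frac{\log p}p\le\frac16\log N.$$
By Markov's inequality, at least half of the weight lies on $m\le N^{1/3}$. This proves \eqref{glower}.

All the terms in \eqref{positive} are non-negative. We keep only those with $m,n\in I_N$ and $|m-n|\le H$, where $H\le N\le K/2$. Each of them is $\gg g(m)g(n)/(NH)$. Let $S_{N,a}$ be the sum of $g(n)$ over $n\in I_N\cap\NN_a(K)$. Divide $I_N$ into at most $2N/H$ intervals of length at most $H$. By the Cauchy--Schwarz inequality and \eqref{RS},
$$\sum_{\substack{m,n\in I_N\cap\NN_a(K)\\ 0<|m-n|\le H}}g(m)g(n)\ge\frac{H}{2N}\,S_{N,a}^2-O(N).$$
By \eqref{glower}, the sum of $S_{N,a}^2$ over the reduced classes $a$ modulo $q$ is $\gg N^2E(N)^2$. There are $O(H)$ values of $N$. Hence, for some $a$ and some constant $c_1>0$, the left-hand side of \eqref{positive} is at least
$$c_1\sum_{H\le N\le K/2}E(N)^2-O(1).$$
Finally, \eqref{Eprop} gives
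$$\sum_{N<H}E(N)^2\ll E(H)^2\log H\,\log\log H,\qquad\sum_{H\le N\le K/2}E(N)^2\gg E(H)^2\log H\,\log\log K.$$
So the second sum tends to infinity and dominates the first. By \eqref{Lprop} it is $\gg\LL(K)$.
\end{proof}

\subsection{The correlation with a Riesz product}
Recall the average $\langle\,\cdot\,\rangle$ defined in \eqref{avg}.

\begin{proposition}\label{prop:lower}
There are an integer $K_0$ and a constant $c_0>0$ with the following property. For every integer $K$ with $K_0\le K\le\frac13\log\log Y$, and for each choice of sign, there is a function $W$ such that
$$0\le W\le2^K,\qquad\langle W\rangle\le2\qquad\text{and}\qquad\pm\langle\beta\,(W-1)\rangle\ge c_0\LL(K).$$
\end{proposition}

\begin{proof}
We take $K_0$ large. Note that $9^K\le(\log Y)^{3/4}$. Let $H$ and $\NN=\NN_a(K)$ be as in Lemma \ref{lem:positive}. For $(n,q)=1$ we have $\lambda(n)=\chi(n)\overline{\lambda(n)}$. Hence the numbers $b_n$ with $n\in\NN$ lie on one line through the origin, and there are signs $s_n\in\{\pm1\}$ such that
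$$b_m\overline{b_n}=s_ms_n|b_mb_n|\qquad(m,n\in\NN).$$
For real parameters $\tau$ and $\theta$, define
$$W(y)=\prod_{n\in\NN}\big(1+s_n\cos(\omega_ny+n\theta+\tau)\big).$$
Clearly $0\le W\le2^K$. The frequencies of $W$ are the numbers $\xi=\sum_{n\in\NN}e_n\omega_n$ with $e_n\in\{0,\pm1\}$. They are distinct, because the square roots of the squarefree integers are linearly independent over $\mathbb Q$ (see \cite{Be}). In particular, the constant term of $W$ is $1$. Let $V$ be the trigonometric polynomial without constant term such that $V'=W-1$. The estimates in the first two steps below are uniform in $\tau$ and $\theta$.

\smallskip
\noindent1. {\it Small frequencies}: A signed sum of at most $r$ square roots of positive integers not exceeding $R$ is an algebraic integer of degree at most $2^r$. Its conjugates have modulus at most $r\sqrt R$. If the sum is not zero, then its norm has modulus at least $1$, so the sum itself has modulus at least
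\begin{equation}\label{liouville}
\big(r\sqrt R\,\big)^{-2^r}.
\end{equation}
Taking $r=R=K$, we see that the absolute values of the coefficients of $V$ add up to at most $\exp(3^K)$.

\smallskip
\noindent2. {\it Reduction to a constant term}: By \eqref{beta} we have $\beta'=|u|^2-\sigma^2-2k\beta/y$ almost everywhere. Also $\beta\ll\log^2Y$ on $[Y/2,Y]$, by Lemma \ref{lem:Q} and Proposition \ref{prop:upper}. Integration by parts gives
$$\langle\beta\,(W-1)\rangle=-\big\langle(|u|^2-\sigma^2)V\big\rangle+O(Y^{-1/2}).$$
Let $R=\exp(4^K)$, so that $R\le Y$, and let $u_1(y)=\sum_{0<|n|\le R}c_ne^{i\omega_ny}$. Lemma \ref{lem:U}, \eqref{MV} and \eqref{RS} give
$$\langle|u_1|^2\rangle\ll1\qquad\text{and}\qquad\langle|u-u_1|^2\rangle\ll R^{-1/2}+\frac{\log Y}{Y}\ll R^{-1/2}.$$
We may therefore replace $u$ by $u_1$, with an error $\ll\exp(3^K)R^{-1/4}\ll1$.

Consider the trigonometric polynomials $W$ and $(|u_1|^2-\sigma^2)V$. For each of them, the absolute values of the coefficients add up to $O(\exp(9^K))$. By \eqref{liouville} with $r=K+2$, every non-zero frequency $\xi$ satisfies $|\xi|\gg\exp(-9^K)$. Since $\langle e^{i\xi y}\rangle\ll(Y|\xi|)^{-1}$, the average of each polynomial equals its constant term up to $O(Y^{-1/2})$. Hence $\langle W\rangle\le2$, and
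\begin{equation}\label{const}
\langle\beta\,(W-1)\rangle=-\mathcal M(\tau,\theta)+O(1),
\end{equation}
where $\mathcal M(\tau,\theta)$ is the constant term of $|u_1|^2V$.

\smallskip
\noindent3. {\it Averaging over $\tau$}: Averaging over $\tau\in[0,2\pi]$ removes every frequency $\xi=\sum e_n\omega_n$ of $V$ with $\sum e_n\ne0$. Each frequency of $|u_1|^2$ is an integer combination of at most two of the numbers $\omega_r$ with $r\ge1$ squarefree. Thus the only surviving frequencies of $V$ that contribute to $\mathcal M$ are $\xi=\omega_n-\omega_m$, with $m,n\in\NN$ distinct. The coefficient of $e^{i\xi y}$ in $V$ is
$$\frac{s_ms_n\,e^{i(n-m)\theta}}{4i(\omega_n-\omega_m)}.$$
By linear independence, the coefficient of $e^{-i\xi y}$ in $|u_1|^2$ is $c_m\overline{c_n}+c_{-n}\overline{c_{-m}}=\frac12s_ms_n|b_mb_n|$. Pairing $(m,n)$ with $(n,m)$, we find that
\begin{equation}\label{sine}
\frac1{2\pi}\int_0^{2\pi}\mathcal M(\tau,\theta)\d\tau=\frac18\sum_{\substack{m,n\in\NN\\ m\ne n}}|b_mb_n|\,\frac{\sin\big((n-m)\theta\big)}{\omega_n-\omega_m}.
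\end{equation}

\smallskip
\noindent4. {\it Averaging over $\theta$}: Put $\theta=\mp t$, and average over $t>0$ with the probability density $He^{-Ht}$. We have
$$\int_0^\infty He^{-Ht}\sin(ht)\d t=\frac{hH}{h^2+H^2}.$$
By \eqref{const} and \eqref{sine}, the average of $\pm\langle\beta\,(W-1)\rangle$ over $\tau$ and $t$ is one eighth of the left-hand side of \eqref{positive}, up to $O(1)$. By Lemma \ref{lem:positive} this is at least $c_0\LL(K)$ for some $c_0>0$, provided that $K_0$ is large. Some pair $(\tau,t)$ therefore gives the required function $W$.
\end{proof}

\section{Evaluating $\LL(X)$}\label{sec:L}

For every newform, the numbers $|\lambda(p)|$ have a limiting distribution on $[0,2]$. Let $\mu$ be its mean.

\smallskip
\noindent1. {\it Weight $k\ge2$, without complex multiplication}: By the Sato--Tate theorem \cite{BLGHT}, $|\lambda(p)|$ is distributed like $|2\cos\theta|$ with respect to the measure $\frac2\pi\sin^2\theta\d\theta$ on $[0,\pi]$. Hence $\mu=8/(3\pi)$.

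\smallskip
\noindent2. {\it Weight $k\ge2$, with complex multiplication}: Here $\lambda(p)=0$ at the inert primes. By Hecke's equidistribution theorem, at the split primes $|\lambda(p)|$ is distributed like $|2\cos\theta|$ with $\theta$ uniform. Hence $\mu=2/\pi$.

\smallskip
\noindent3. {\it Weight $k=1$}: By \cite{DS}, the numbers $\lambda(p)$ with $p\nmid q$ are the Frobenius traces of an irreducible two-dimensional Artin representation. Its projective image is a finite group of rotations of the sphere, and a rotation through the angle $\theta$ corresponds to $|\lambda(p)|=|2\cos(\theta/2)|$. By Chebotarev's theorem, $\mu$ is the average of this quantity over the group, which gives the values in Table \ref{tab}. The second moment is $1$ and the value $2$ has positive probability, so $\mu<1$ for every such group.

\smallskip
In all cases $\frac12\le\mu<1$, and partial summation gives $E(x)=(\log x)^{\mu-1+o(1)}$. This proves \eqref{Edecay}, and shows that $\LL(X)=(\log X)^{2\mu-1+o(1)}$.

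\begin{proof}[Proof of Corollary \ref{cor}]
For the forms in the first statement, Thorner \cite{Th} proved that the proportion of primes $p\le x$ with $\lambda(p)$ in a given interval differs from its Sato--Tate measure by $O\big((\log\log x)/\sqrt{\log x}\,\big)$, uniformly in the interval. By partial summation,
$$\sum_{p\le x}\frac{|\lambda(p)|}{p}=\frac8{3\pi}\log\log x+O(1).$$
Hence $\LL(X)\asymp(\log X)^\kappa$.

For the form of level $144$, we have $|\lambda(p)|=2$ when $p\equiv1\pmod{12}$, and $\lambda(p)=0$ otherwise. Mertens' theorem for progressions gives $E(x)^2\asymp1/\log x$, so $\LL(X)\asymp\log\log X$. Both statements now follow from Theorem \ref{thm1} and Theorem \ref{thm2} (II).
\end{proof}

\end{document}
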